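\documentclass[12pt]{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}

\def\H{\mathcal{H}}
\def\E{\mathcal{E}}
\def\F{\mathcal{F}}
\def\K{\mathcal{K}}
\def\R{\mathcal{R}}
\def\C{\mathcal{C}}
\def\D{\mathcal{D}}
\def\U{\mathcal{U}}
\def\T{\mathfrak{T}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\cb}{\mathrm{cb}}

\newcounter{defin} \newcounter{lemma} \newcounter{theorem}
\newcounter{property} \newcounter{corol} \newcounter{remark}
\newenvironment{lemma}{\par\smallskip\refstepcounter{lemma}\textbf{Lemma \thelemma.} \it}{\par\smallskip}
\newenvironment{theorem}{\par\smallskip\refstepcounter{theorem}\textbf{Theorem \thetheorem.} \it}{\par\smallskip}
\newenvironment{property}{\par\smallskip\refstepcounter{property}\textbf{Proposition \theproperty.} \it}{\par\smallskip}
\newenvironment{corollary}{\par\smallskip\refstepcounter{corol}\textbf{Corollary \thecorol.} \it}{\par\smallskip}
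\newenvironment{definition}{\par\smallskip\refstepcounter{defin}\textbf{Definition \thedefin.} }{\par\smallskip}
\newenvironment{remark}{\par\smallskip\refstepcounter{remark}\textbf{Remark \theremark.} }{\par\smallskip}

\begin{document}

\title{Global versions of the Kretschmann-Schlingemann-Werner theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By the Kretschmann-Schlingemann-Werner theorem and its energy-constrained version, two close quantum channels have close Stinespring isometries. These isometries depend on the pair of channels. We find what is possible if every channel has to be given a single Stinespring isometry.

We prove that this can always be done continuously. For the energy-constrained $cb$-norm and the operator \emph{E}-norm induced by an arbitrary positive operator $G$, we determine the best modulus of continuity at each scale, up to a universal factor, in terms of the spectrum of $G$. A uniformly continuous choice exists if and only if $G$ has compact resolvent. In dimension $d$ the Kretschmann-Schlingemann-Werner bound is necessarily worsened by a factor of order $\sqrt d$. For $s$ bosonic modes its exponent $1/2$ drops to $1/(2s+2)$.

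We also show that any $M$ channels, in any dimension, have Stinespring isometries whose distances reproduce the Bures distances up to a factor $O(\log M)$, and that this order is optimal.
\end{abstract}

\tableofcontents

\section{Introduction}

Every quantum channel is the reduction of an isometric evolution: $\Phi(\rho)=\Tr_{\E}V\rho V^*$. The Stinespring isometry $V$ is determined only up to a partial isometry acting on the environment $\E$. Kretschmann, Schlingemann and Werner \cite{KSW1,KSW2} showed that for two given channels this freedom allows one to achieve
\begin{equation}\label{KSW}
\|V_\Phi-V_\Psi\|\leq\sqrt{\|\Phi-\Psi\|_{\cb}}.
\end{equation}
This inequality (the KSW theorem) contains no dimension, and it underlies their form of the information-disturbance tradeoff. Shirokov \cite{ECN} extended it to the energy-constrained $cb$-norm and the operator \emph{E}-norm induced by a positive operator $G$, having treated strongly converging sequences of channels in \cite{CSR}. Recently Singh \cite{Singh} proved the conjecture of vom Ende \cite{vE} that in finite dimensions one need not enlarge the environment if a factor $\sqrt2$ is added to (\ref{KSW}).

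In all these results the isometries are adapted to a prescribed pair of channels or to the limit of a prescribed sequence. They give what is called in \cite{ECN} selective continuity of the multi-valued map $\Phi\mapsto V_\Phi$. Two questions remain. Can the Stinespring isometry be made a continuous \emph{function} of the channel? Can (\ref{KSW}) hold for \emph{all pairs at once}? Continuity is needed in this form when one works with a parametric family of channels, or regards the complementary channel as a function of the channel. For states both answers are positive: the purification given by $\sqrt\rho$ satisfies the analog of (\ref{KSW}) for all pairs simultaneously \cite{PS}.

In this article we answer both questions for channels. We call a rule $\Phi\mapsto V_\Phi$ a selection.

In Section 3 we construct two finite families of channels on which every selection separates some close pair.

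Section 4 contains the main result (Theorem \ref{main}). For every $G$ it gives the best modulus of continuity of a selection, up to a universal factor. It implies that the global form of (\ref{KSW}) in dimension $d$ holds with a constant of order $\sqrt d$ and with no smaller one. It also implies that uniformly continuous selections exist exactly when $G$ has compact resolvent.

In Section 5 we obtain results without any assumption on the dimension or on $G$. A continuous selection always exists (Theorem \ref{cont}). But in the unconstrained infinite-dimensional case every selection gives some arbitrarily close channels isometries that are almost as distant as orthogonal ones. For $M$ channels, and for families of finite metric dimension, we find the exact order of the loss in the KSW theorem (Theorem \ref{fam}).

Several of our tools are borrowed. The upper bound in Section 4 uses the standard dilation given by the square root of the Choi operator, together with the Araki-Yamagami inequality \cite{AY}. The use of linear codes in Section 3.2 follows Khot and Naor \cite{KN}. Section 5 adapts Michael's method of successive approximations \cite{Mich} and the multiscale partitions of Lee and Naor \cite{LN}. Theorem \ref{fam}A is an analog of Bourgain's embedding theorem \cite{Bour}, and the summation of volume growth over scales in its proof comes from \cite{KLMN}. To our knowledge, the lower bounds for selections and the gluing construction of Section 5.1 are new.

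\section{Preliminaries}

All Hilbert spaces are separable. We write $\T(\H)$ for the trace class on $\H$, and $\|\cdot\|$, $\|\cdot\|_1$, $\|\cdot\|_2$ for the operator, trace and Hilbert-Schmidt norms. A \emph{channel} is a completely positive (CP) trace-preserving map $\Phi:\T(\H_A)\to\T(\H_B)$. An isometry $V:\H_A\to\H_B\otimes\E$ such that $\Phi(\rho)=\Tr_\E V\rho V^*$ is a \emph{Stinespring isometry} of $\Phi$ with environment $\E$.

If two operators $V$ and $V'$ represent the same CP map in this way, then $V'=(I\otimes U)V$ for a partial isometry $U$ such that $(I\otimes U^*U)V=V$ \cite[Ch.6]{H}. In particular, any operator representing the map $\rho\mapsto Y\rho Y^*$, $Y\neq0$, has the form $Y\otimes\xi$ with a unit vector $\xi$.

Fix $E>0$ and a positive self-adjoint operator $G$ on $\H_A$ whose spectrum contains $0$. The \emph{operator E-norm} \cite{ECN} of a bounded operator $Y$ defined on $\H_A$ is
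$$
\|Y\|^G_E\doteq\sup\left\{\|Y\varphi\|\;\left|\;\varphi\in\D(\sqrt G),\ \|\varphi\|\leq1,\ \|\sqrt G\varphi\|^2\leq E\right.\right\}.
$$
Put $K\doteq(I+G/E)^{1/2}$. Directly from the definition,
\begin{equation}\label{graph}
\|YK^{-1}\|\leq\|Y\|^G_E\leq\sqrt2\,\|YK^{-1}\|.
\end{equation}
The \emph{energy-constrained $cb$-norm} \cite{SCT,W} of the difference of two channels is
$$
\|\Phi-\Psi\|^G_{\cb,E}\doteq\sup_\rho\|(\Phi-\Psi)\otimes\id_R(\rho)\|_1,
$$
where $\rho$ runs over the states on $\H_A\otimes\H_R$ with $\Tr G\rho_A\leq E$. The \emph{energy-constrained Bures distance} $\beta^G_E(\Phi,\Psi)$ is the supremum, over the same states, of the Bures distance between $\Phi\otimes\id_R(\rho)$ and $\Psi\otimes\id_R(\rho)$. It is a metric bounded by $\sqrt2$. For $G=0$ these quantities become the operator norm, the $cb$-norm (diamond norm) and the ordinary Bures distance, and we omit the indices $G$ and $E$.

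We will use the \emph{E}-version of the KSW theorem \cite[Theorem 1]{ECN}: for any channels $\Phi$ and $\Psi$,
\begin{equation}\label{EKSW}
\tfrac12\|\Phi-\Psi\|^G_{\cb,E}\leq\beta^G_E(\Phi,\Psi)=\min\|V_\Phi-V_\Psi\|^G_E\leq\sqrt{\|\Phi-\Psi\|^G_{\cb,E}},
\end{equation}
where the minimum is over pairs of Stinespring isometries with a common environment.

\begin{definition}
A \emph{selection} on a set of channels is a map assigning to each channel $\Phi$ of this set a Stinespring isometry $V_\Phi$, the environment being the same for all $\Phi$. If no set is specified, the set of all channels from $\T(\H_A)$ to $\T(\H_B)$ is meant.
\end{definition}

The following lemma is implicit in the proof of Theorem 2 in \cite{ECN}.

\begin{lemma}\label{align}
Let $V$ be a Stinespring isometry of $\Phi$ with environment $\E_1$, and let $\dim\E_2=\infty$. Any channel $\Psi$ has a Stinespring isometry $V'$ with environment $\E_1\oplus\E_2$ such that $\|V-V'\|^G_E=\beta^G_E(\Phi,\Psi)$.
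\end{lemma}

\emph{Proof.} Let $W_\Phi,W_\Psi$ be a minimizing pair in (\ref{EKSW}), with environment $\F$. Write $V=(I\otimes U)W_\Phi$ as above. Extend $U$ to an isometry $\tilde U:\F\to\E_1\oplus\E_2$ by mapping $\ker U$ into $\E_2$, and put $V'=(I\otimes\tilde U)W_\Psi$. $\square$\smallskip

From now on we assume that $\dim\H_B\geq\dim\H_A\geq3$. Let $P_\lambda$ be the spectral projector of $G$ for the interval $[0,\lambda]$, and let
$$
N(\lambda)\doteq\mathrm{rank}\,P_\lambda\leq+\infty,\qquad w(\lambda)\doteq E/(E+\lambda),\qquad\lambda\geq0.
$$
The next lemma reduces all our lower bounds to finite-dimensional examples with $G=0$.

\begin{lemma}\label{trans}
Let $\{\Theta_x\}$ be channels from $\T(\mathbb C^d)$ to $\T(\mathbb C^{d'})$, where $d\leq N(\lambda)$ and $d'<\dim\H_B$, and let $0<t\leq w(\lambda)$. There are channels $\Phi_x:\T(\H_A)\to\T(\H_B)$ such that
$$
\|\Phi_x-\Phi_y\|^G_{\cb,E}\leq2t\|\Theta_x-\Theta_y\|_{\cb},\qquad\beta^G_E(\Phi_x,\Phi_y)\leq\sqrt{2t}\,\beta(\Theta_x,\Theta_y),
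$$
and every selection $\{V_x\}$ on $\{\Phi_x\}$ produces a selection $\{W_x\}$ on $\{\Theta_x\}$ with
$$
\sqrt t\,\|W_x-W_y\|\leq\|V_x-V_y\|^G_E.
$$
\end{lemma}

\emph{Proof.} Take an isometry $\iota:\mathbb C^d\to P_\lambda\H_A$ and put $T=\sqrt t\,\iota^*KP_\lambda$. Then $\|T\|\leq1$, and $\Tr\,T\rho T^*\leq2t$ for any state $\rho$ with $\Tr G\rho\leq E$. Identify $\mathbb C^{d'}$ with a subspace of $\H_B$. Let $\Pi$ be the projector on it and $f$ a unit vector orthogonal to it. Put
$$
\Phi_x(\rho)=\Theta_x(T\rho T^*)+\Tr[(I-T^*T)\rho]\,|f\rangle\langle f|.
$$
The first inequality is immediate. If $W$ is a Stinespring isometry of $\Theta_x$, then $WT\oplus(f\otimes\sqrt{I-T^*T})$ is one of $\Phi_x$. So the second inequality follows from (\ref{EKSW}).

Since $TK^{-1}\iota=\sqrt t\,I$, the operator $W_x=t^{-1/2}(\Pi\otimes I)V_xK^{-1}\iota$ is a Stinespring isometry of $\Theta_x$. The last inequality follows from (\ref{graph}). $\square$

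\section{Families of channels without good selections}

In this section $G=0$ and all input and output spaces are finite-dimensional.

\subsection{A family of measurements}

Consider the unit vectors
$$
\psi_0=(1,0),\quad\psi_1=(1,1)/\sqrt2,\quad\psi_2=(0,1),\quad\psi_3=(1,-1)/\sqrt2
$$
in $\mathbb C^2$ and the positive operators\footnote{$Q_1$ and $Q_3$ are two different minimal upper bounds of $Q_0$ and $Q_2$. So the example rests on the failure of the lattice property for self-adjoint operators \cite{Kad}.}
$$
Q_0=|\psi_0\rangle\langle\psi_0|,\quad Q_1=I,\quad Q_2=|\psi_1\rangle\langle\psi_1|,\quad Q_3=Q_0+Q_2.
$$
With $Q_4\doteq Q_0$ we have
\begin{equation}\label{cycle}
Q_{i+1}-Q_i=\pm(I-|\psi_i\rangle\langle\psi_i|),\qquad i=0,1,2,3.
\end{equation}
Thus the $i$-th step of this cycle does not affect the vector $\psi_i$. No factorization of the operators $Q_i$ has the same property.

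\begin{lemma}\label{four}
Let $u_0,\dots,u_3$ be operators from $\mathbb C^2$ into a Hilbert space such that $u_i^*u_i=Q_i$, and let $u_4\doteq u_0$. Then $\eta\doteq\max_i\|(u_{i+1}-u_i)\psi_i\|>1/7$.
\end{lemma}

\emph{Proof.} We have $u_0=|\zeta\rangle\langle\psi_0|$ and $u_2=|\zeta'\rangle\langle\psi_1|$ for some unit vectors $\zeta,\zeta'$.

The unit vectors $u_1\psi_0$ and $u_1\psi_1$ are $\eta$-close to $\zeta$ and $\zeta'$, and their inner product is $1/\sqrt2$. Hence $|\langle\zeta|\zeta'\rangle|\geq1/\sqrt2-2\eta$.

The vectors $u_3\psi_3$ and $u_3\psi_2$ have norm $1/\sqrt2$ and are $\eta$-close to $\zeta/\sqrt2$ and $\zeta'/\sqrt2$. They are orthogonal, since $\langle\psi_3|Q_3|\psi_2\rangle=0$. Hence $|\langle\zeta|\zeta'\rangle|\leq2\sqrt2\,\eta$.

So $\eta\geq1/(4+2\sqrt2)>1/7$. $\square$

\begin{property}\label{meas}
For every $n\geq1$ there is a finite family of channels from $\T(\mathbb C^{4n})$ to $\T(\mathbb C^{n+1})$ with the following property. For any selection on this family there are two channels $\Theta,\Theta'$ in it such that
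$$
\|\Theta-\Theta'\|_{\cb}\leq3/n\qquad\textit{and}\qquad\|V_\Theta-V_{\Theta'}\|\geq1/80.
$$
\end{property}

\emph{Proof.} \emph{The channels.} Let $\{e_{i,k}\}$, $i\in\{0,1,2,3\}$, $k\in\mathbb Z_n$, be an orthonormal basis of $\mathbb C^{4n}$. For $h=(a,b)\in\mathbb Z_n^2$ put $h_i=a+ib$ and
$$
L_h=\sum_{i=0}^3|\psi_i\rangle\langle e_{i,h_i}|,\qquad\Pi_h=\sum_{i=0}^3|e_{i,h_i}\rangle\langle e_{i,h_i}|.
$$
Then $L_h=L_h\Pi_h$ and $L_hL_h^*=2I$. For fixed $b$ the projectors $\Pi_{(a,b)}$ are mutually orthogonal with sum $I$. For a function $x:\mathbb Z_n^2\to\{0,1,2,3\}$ define
$$
F_b(x)=\frac1{4n}\sum_{a\in\mathbb Z_n}L_{(a,b)}^*Q_{x(a,b)}L_{(a,b)},\qquad F_*(x)=I-\sum_{b\in\mathbb Z_n}F_b(x).
$$
Since $\|Q_i\|\leq2$, we have $0\leq F_b(x)\leq I/n$. So
$$
\Theta_x(\rho)=\sum_{b\in\mathbb Z_n\cup\{*\}}\Tr[F_b(x)\rho]\,|b\rangle\langle b|
$$
is a channel.

\emph{Close pairs.} Let $\pi_i$ be the transposition of $i$ and $i+1\pmod 4$. Write $x\sim_{i,k}y$ if $y$ is obtained from $x$ by applying $\pi_i$ to the values $x(h)$ at some of the points $h$ with $h_i=k$. This is an equivalence relation.

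Let $x\sim_{i,k}y$. For each $b\in\mathbb Z_n$ there is exactly one point $h=(a,b)$ with $h_i=k$. By (\ref{cycle}), the operator $F_b(x)-F_b(y)$ is either zero or equal to $\pm(4n)^{-1}L_h^*(I-|\psi_i\rangle\langle\psi_i|)L_h$. This operator annihilates $e_{i,k}$, so
$$
|F_b(x)-F_b(y)|\leq\frac1{2n}\left(\Pi_h-|e_{i,k}\rangle\langle e_{i,k}|\right).
$$
For $i'\neq i$ the equation $(i'-i)b=k'-k$ has at most three solutions $b\in\mathbb Z_n$. Hence each vector $e_{i',k'}$ occurs in at most three of these projectors, and
$$
\sum_{b\in\mathbb Z_n}|F_b(x)-F_b(y)|\leq\frac3{2n}I,\qquad\|F_*(x)-F_*(y)\|\leq\frac3{2n}.
$$
For any state $\rho$ on $\mathbb C^{4n}\otimes\H_R$, the trace norm of $(\Theta_x-\Theta_y)\otimes\id_R(\rho)$ is at most $\sum_b\Tr\,|F_b(x)-F_b(y)|\rho_A$, where the sum includes $b=*$. Therefore $\|\Theta_x-\Theta_y\|_{\cb}\leq3/n$.

\emph{Selections.} Let $V_x=\sum_b|b\rangle\otimes V_{x,b}$ be a selection, so that $V_{x,b}^*V_{x,b}=F_b(x)$. Let $\omega$ be the maximum of $\|V_x-V_y\|$ over all $i,k$ and all $x\sim_{i,k}y$. For $h=(a,b)$ we have $\Pi_hF_b(x)\Pi_h=(4n)^{-1}L_h^*Q_{x(h)}L_h$, and $L_h$ is surjective. Hence
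$$
V_{x,b}\Pi_h=(4n)^{-1/2}u_h(x)L_h,\qquad\textrm{where}\quad u_h(x)^*u_h(x)=Q_{x(h)}.
$$
Applying $V_x-V_y$ to the vector $e_{i,k}$ we obtain
\begin{equation}\label{star}
\sum_{h:\,h_i=k}\|(u_h(x)-u_h(y))\psi_i\|^2\leq4n\omega^2\qquad\textrm{if}\quad x\sim_{i,k}y.
\end{equation}

Let $x$ be uniformly random, and let $x^{h,i}$ be obtained from $x$ by applying $\pi_i$ at the single point $h$. Fix $i,k$ and choose $y$ uniformly in the $\sim_{i,k}$-class of $x$. If $h_i=k$, then the pairs $(x,y)$ and $(x^{h,i},y)$ have the same distribution. By the triangle inequality,
$$
\mathbb E\|(u_h(x)-u_h(x^{h,i}))\psi_i\|^2\leq4\,\mathbb E\|(u_h(x)-u_h(y))\psi_i\|^2.
$$
Summing this over $h$ with $h_i=k$, using (\ref{star}), and then summing over the $4n$ pairs $(i,k)$, we get
\begin{equation}\label{sum}
\sum_{h}\sum_{i=0}^3\mathbb E\|(u_h(x)-u_h(x^{h,i}))\psi_i\|^2\leq64n^2\omega^2.
\end{equation}

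Now fix $h$ and the values of $x$ at all other points. The four values of $x(h)$ give four operators $u_0,\dots,u_3$ as in Lemma \ref{four}. The conditional expectation of the inner sum in (\ref{sum}) equals $\frac12\sum_i\|(u_{i+1}-u_i)\psi_i\|^2>1/98$. There are $n^2$ points $h$, so $\omega^2>1/(98\cdot64)>1/80^2$. $\square$

\subsection{A family built from a linear code}

The second family has much larger dimension, but few members. Let $h_2$ be the binary entropy in bits.

\begin{property}\label{code}
Let $\eta,\gamma\in(0,1/2)$ satisfy $h_2(\eta)+h_2(\gamma)<1$, and let $m$ be an integer such that $r\doteq\lfloor\eta m\rfloor\geq1$. There is a family of at most $2^m$ finite-dimensional channels with the following property. For any selection on this family there are two channels $\Theta,\Theta'$ in it such that
$$
\beta(\Theta,\Theta')\leq\pi/r\qquad\textit{and}\qquad\|V_\Theta-V_{\Theta'}\|\geq2\sqrt\gamma-\pi/r.
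$$
\end{property}

\emph{Proof.} Let $|\cdot|$ be the Hamming weight on $\mathbb F_2^m$. Take a maximal linear subspace $\C$ all of whose nonzero vectors have weight greater than $r$. By maximality the balls of radius $r$ around $\C$ cover $\mathbb F_2^m$, so $|\C^\perp|=2^m/|\C|\leq2^{h_2(\eta)m}$. The balls of radius $\gamma m$ around $\C^\perp$ therefore do not cover $\mathbb F_2^m$. Choose $v$ such that all vectors in $v+\C^\perp$ have weight greater than $\gamma m$, and put
$$
\chi(c)=(-1)^{v\cdot c},\qquad f(x)=\sum_{c\in\C}\chi(c)\max\{0,\,1-2|x+c|/r\}.
$$
The supports of different summands are at distance at least $2$ from each other. Hence $f(0)=1$, and $|f(x)-f(x')|\leq2/r$ for neighbouring points $x,x'$. Also $f(x+c)=\chi(c)f(x)$ for $c\in\C$.

Let $\Lambda_x$ be the diagonal operator on $\ell^2(\mathbb F_2^m)$ with the entries $\frac\pi2f(x+j)$, $j\in\mathbb F_2^m$. Define
$$
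\Theta_x(\rho)=(\sin\Lambda_x)\rho(\sin\Lambda_x)\oplus(\cos\Lambda_x)\rho(\cos\Lambda_x).
$$
For neighbouring $x,x'$, these Kraus operators give Stinespring isometries at distance at most $\|\Lambda_x-\Lambda_{x'}\|\leq\pi/r$. So $\beta(\Theta_x,\Theta_{x'})\leq\pi/r$.

Let $V_x=V_{\Theta_x}$ be a selection. The component of $V_x$ in the first summand of the output space has the form $\sin\Lambda_x\otimes\xi(x)$ with a unit vector $\xi(x)$. For $c\in\C$ we have $\Theta_{x+c}=\Theta_x$ and $\sin\Lambda_{x+c}=\chi(c)\sin\Lambda_x$, hence $\xi(x+c)=\chi(c)\xi(x)$. So the Fourier expansion $\xi(x)=\sum_p(-1)^{p\cdot x}\hat\xi(p)$ contains only $p\in v+\C^\perp$. For a uniformly random pair of neighbours this gives
$$
\mathbb E\|\xi(x)-\xi(x')\|^2=\sum_p\frac{4|p|}m\|\hat\xi(p)\|^2\geq4\gamma.
$$
Take a pair with $\|\xi(x)-\xi(x')\|\geq2\sqrt\gamma$. On the basis vector with index $j=x$, the operator $\sin\Lambda_x$ has eigenvalue $1$ and $\sin\Lambda_{x'}$ has an eigenvalue within $\pi/r$ of $1$. Applying $V_x-V_{x'}$ to this vector gives the assertion. $\square$

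\section{The global \emph{E}-version of the KSW theorem}

For $\delta>0$ consider the best moduli of continuity
$$
\begin{array}{rl}
\omega_\beta(\delta)&\doteq\ \inf\,\sup\left\{\|V_\Phi-V_\Psi\|^G_E\;\left|\;\beta^G_E(\Phi,\Psi)\leq\delta\right.\right\},\\[6pt]
\omega_{\cb}(\delta)&\doteq\ \inf\,\sup\left\{\|V_\Phi-V_\Psi\|^G_E\;\left|\;\|\Phi-\Psi\|^G_{\cb,E}\leq\delta^2\right.\right\},
\end{array}
$$
where the infima are over all selections. If the isometries could be chosen separately for each pair, both quantities would be at most $\delta$ by (\ref{EKSW}). Their true order is
$$
\Omega(\delta)\doteq\sup_{\lambda\geq0}\,\min\left\{\sqrt{\frac E{E+\lambda}},\ \delta\sqrt{N(\lambda)}\right\}.
$$

\begin{theorem}\label{main}
Let $G$ be any positive self-adjoint operator on $\H_A$ whose spectrum contains $0$, and let $E>0$.\smallskip

\noindent{\rm A)} For every $\delta>0$,
$$
\tfrac1{520}\,\Omega(\delta)\leq\omega_{\cb}(\delta)\leq\omega_\beta(\delta)\leq4\,\Omega(\delta).
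$$

\noindent{\rm B)} If $N(\lambda)<+\infty$ for all $\lambda$, then there is one selection such that
$$
\|V_\Phi-V_\Psi\|^G_E\leq C\,\Omega\!\left(\delta\log(1+\delta^{-2})\right)\quad\textit{whenever}\quad\beta^G_E(\Phi,\Psi)\leq\delta\leq1/2,
$$
where $C$ is a universal constant.
\end{theorem}

The upper bounds are obtained from the following lemma.

\begin{lemma}\label{root}
For any injective positive Hilbert-Schmidt operator $\Gamma$ on $\H_A$ there is a selection such that
$$
\|(V_\Phi-V_\Psi)K^{-1}\Gamma\|_2\leq\sqrt2\,\|\Gamma\|_2\,\beta^G_E(\Phi,\Psi)\qquad\textit{for all }\Phi,\Psi.
$$
\end{lemma}

\emph{Proof.} The Hilbert-Schmidt operator $S=K^{-1}\Gamma$ has dense range. Put $\K=\H_B\otimes\overline{\H}_A$, where the bar denotes the conjugate space. A Hilbert-Schmidt operator $Y:\H_A\to\H_B\otimes\E$ is a vector in $\K\otimes\E$, and so defines a Hilbert-Schmidt operator $\hat Y:\overline\E\to\K$. The map $Y\mapsto\hat Y$ is a linear isometry. It turns left multiplication by $I\otimes U$ into right multiplication by the transpose of $U$.

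Let $W$ be any Stinespring isometry of $\Phi$ and $Y=WS$. The operator $J_\Phi=\hat Y\hat Y^*$ depends only on $\Phi$. The polar decomposition of $\hat Y$ gives a partial isometry $U:\E\to\overline\K$ such that $(I\otimes U)Y$ corresponds to $\sqrt{J_\Phi}$ and $(I\otimes U^*U)Y=Y$. Since $S$ has dense range, $(I\otimes U^*U)W=W$. So $V_\Phi\doteq(I\otimes U)W$ is a Stinespring isometry of $\Phi$ with environment $\overline\K$. It does not depend on $W$, because $V_\Phi S$ corresponds to $\sqrt{J_\Phi}$.

Now let $W_\Phi,W_\Psi$ be a minimizing pair in (\ref{EKSW}). The Araki-Yamagami inequality \cite{AY} states that $\||Y_1|-|Y_2|\|_2\leq\sqrt2\|Y_1-Y_2\|_2$ for Hilbert-Schmidt operators $Y_1,Y_2$. Applying it to the adjoints of $\widehat{W_\Phi S}$ and $\widehat{W_\Psi S}$ we get
$$
\|(V_\Phi-V_\Psi)S\|_2=\|\sqrt{J_\Phi}-\sqrt{J_\Psi}\|_2\leq\sqrt2\,\|(W_\Phi-W_\Psi)K^{-1}\Gamma\|_2.
$$
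It remains to use (\ref{graph}). $\square$\medskip

\emph{Proof of Theorem \ref{main}.} A) The middle inequality follows from (\ref{EKSW}).

To prove the left inequality, fix $\lambda$ and an integer $d$ with $1\leq d\leq N(\lambda)$. It suffices to show that
\begin{equation}\label{low}
\omega_{\cb}(\delta)\geq\tfrac1{520}\min\{\sqrt{w(\lambda)},\,\delta\sqrt d\}.
\end{equation}
If $d\geq4$, put $n=\lfloor d/4\rfloor\geq d/7$. Apply Lemma \ref{trans} with $t=\min\{w(\lambda),n\delta^2/6\}$ to the family from Proposition \ref{meas}. For any selection we obtain two channels with
$$
\|\Phi-\Psi\|^G_{\cb,E}\leq6t/n\leq\delta^2,\qquad\|V_\Phi-V_\Psi\|^G_E\geq\sqrt t/80.
$$
This gives (\ref{low}), since $80\sqrt{42}<520$. If $d\leq3$, apply Lemma \ref{trans} with $t=\min\{w(\lambda),\delta^2/4\}$ to two channels with one-dimensional input and orthogonal pure outputs. Their Stinespring isometries are always at distance $\sqrt2$. So $\omega_{\cb}(\delta)\geq\sqrt{2t}$, which also gives (\ref{low}).

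To prove the right inequality, note that $\|K^{-1}(I-P_\lambda)\|^2\leq w(\lambda)$. By (\ref{graph}), any selection satisfies
\begin{equation}\label{split}
\left[\|V_\Phi-V_\Psi\|^G_E\right]^2\leq2\|(V_\Phi-V_\Psi)K^{-1}P_\lambda\|^2+8w(\lambda).
\end{equation}
Let $\theta=\Omega(\delta)^2$. If $\theta=1$, there is nothing to prove, since $\omega_\beta\leq2$. Otherwise take any $\lambda$ with $w(\lambda)>\theta$. By the definition of $\Omega$ we have $\delta^2N(\lambda)\leq\theta$. Apply Lemma \ref{root} with $\Gamma=P_\lambda+\Gamma'$, where $\Gamma'$ is an injective positive operator on $(I-P_\lambda)\H_A$ of arbitrarily small Hilbert-Schmidt norm. Then (\ref{split}) gives
$$
\omega_\beta(\delta)^2\leq4\delta^2N(\lambda)+8w(\lambda)\leq4\theta+8w(\lambda).
$$
Letting $w(\lambda)$ decrease to $\theta$ we get $\omega_\beta(\delta)^2\leq12\theta$.\smallskip

B) Let $\tau_1,\tau_2,\dots$ be an orthonormal basis of eigenvectors of $G$ with nondecreasing eigenvalues. Take the selection from Lemma \ref{root} with
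$$
\Gamma=\sum_{k\geq1}\frac{|\tau_k\rangle\langle\tau_k|}{\sqrt k\,\log(k+1)}.
$$
The norm $\|\Gamma\|_2$ is bounded by a universal constant. Put $\delta'=\delta\log(1+\delta^{-2})\geq\delta$ and $\theta=\Omega(\delta')^2$. As before, we may assume that $\theta<1$. If $w(\lambda)>\theta$, then $\delta'^2N(\lambda)\leq\theta$, and in particular $N(\lambda)\leq\delta^{-2}$. Hence
$$
\|(V_\Phi-V_\Psi)K^{-1}P_\lambda\|\leq\sqrt2\,\|\Gamma\|_2\,\delta\sqrt{N(\lambda)}\log(N(\lambda)+1)\leq\sqrt{2\theta}\,\|\Gamma\|_2.
$$
Insert this into (\ref{split}) and let $w(\lambda)$ decrease to $\theta$. $\square$

\begin{corollary}\label{cor}
{\rm A)} A selection that is uniformly continuous from the norm $\|\cdot\|^G_{\cb,E}$ to the norm $\|\cdot\|^G_E$ exists if and only if $G$ has compact resolvent.\smallskip

\noindent{\rm B)} Let $G=0$ and $\dim\H_A=d<\infty$. There is a selection such that
$$
\|V_\Phi-V_\Psi\|\leq\sqrt{2d}\,\beta(\Phi,\Psi)\leq\sqrt{2d\,\|\Phi-\Psi\|_{\cb}}\qquad\textit{for all }\Phi,\Psi.
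$$
No selection satisfies $\|V_\Phi-V_\Psi\|\leq C\sqrt{\|\Phi-\Psi\|_{\cb}}$ for all $\Phi,\Psi$ with $C<\sqrt d/520$.\smallskip

\noindent{\rm C)} If $\dim\H_A=\infty$, then, whatever $G$ is, no selection satisfies the inequality $\|V_\Phi-V_\Psi\|^G_E\leq C\sqrt{\|\Phi-\Psi\|^G_{\cb,E}}$ for all $\Phi,\Psi$ with a finite constant $C$.
\end{corollary}

\emph{Proof.} The resolvent of $G$ is compact if and only if $N(\lambda)<+\infty$ for all $\lambda$. This holds if and only if $\Omega(\delta)\to0$ as $\delta\to0$, which proves A. The first assertion of B is Lemma \ref{root} with $\Gamma=I$. The remaining assertions hold because $\Omega(\delta)/\delta\to\sqrt{\dim\H_A}$ as $\delta\to0$. $\square$\medskip

\textbf{Example: the $s$-mode quantum oscillator.} Let $G$ be the total number operator of $s$ bosonic modes.\footnote{In this example $\asymp$ means equality up to factors depending only on $s$.} Then $N(\lambda)=\binom{\lfloor\lambda\rfloor+s}{s}\asymp(1+\lambda)^s$. Let $E\geq1$ and $\varepsilon=\delta^2\leq E^{-s}$. One of the two functions in the definition of $\Omega(\delta)$ is decreasing and the other is nondecreasing. They have the same order at $\lambda=(E/\varepsilon)^{1/(s+1)}$. Hence
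$$
\inf\,\sup\left\{\|V_\Phi-V_\Psi\|^G_E\;\left|\;\|\Phi-\Psi\|^G_{\cb,E}\leq\varepsilon\right.\right\}\asymp(E^s\varepsilon)^{\frac1{2s+2}}.
$$
So no selection is H\"older continuous with an exponent greater than $1/(2s+2)$. By Theorem \ref{main}B, a single selection is H\"older continuous with every smaller exponent. Already for one mode the square root in (\ref{EKSW}) becomes a fourth root.

\section{Selections in arbitrary dimension}

In this section $G$ is arbitrary. In particular, the results apply to the $cb$-norm and the operator norm in infinite dimensions.

\subsection{A gluing construction}

Let $\{\Phi_x\}_{x\in X}$ be a family of channels. Write $\beta(x,y)=\beta^G_E(\Phi_x,\Phi_y)$ and fix a point $o\in X$. Let $\E=\bigoplus_{j\geq0}\E_j$, where all $\E_j$ are infinite-dimensional.

Using Lemma \ref{align} recursively, choose for every finite sequence $(z_0=o,z_1,\dots,z_J)$ in $X$ a Stinespring isometry $V[z_0,\dots,z_J]$ of $\Phi_{z_J}$ with environment $\E_0\oplus\dots\oplus\E_J$, in such a way that
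$$
\|V[z_0,\dots,z_J]-V[z_0,\dots,z_{J-1}]\|^G_E=\beta(z_{J-1},z_J).
$$
We will take superpositions of these isometries over sequences approaching $x$.

Suppose that for each $j\geq1$ we are given points $z_{j,1},z_{j,2},\ldots\in X$ and, for each $x$, a unit vector $\xi_j(x)=(\xi_{j,n}(x))_{n\geq1}$ in $\ell^2$ with nonnegative coordinates. The points $z_{j,n}$ are allowed to depend on $x$. Put
$$
\mu_0(x)=\beta(x,o),\qquad\mu_j(x)=\Big[\sum_n\xi_{j,n}(x)^2\beta(x,z_{j,n})^2\Big]^{1/2}.
$$

Add one more basis vector $e_0$ to the basis $e_1,e_2,\dots$ of $\ell^2$. For a unit vector $\xi\perp e_0$, the reflection $R(\xi)=I-|\xi-e_0\rangle\langle\xi-e_0|$ maps $\xi$ to $e_0$, and $\|R(\xi)-R(\xi')\|\leq3\|\xi-\xi'\|$. Let $\R$ be the infinite tensor product of copies of $\mathbb Ce_0\oplus\ell^2$ with respect to the vector $e_0$. It is separable.

For a multi-index $\mathbf n=(n_1,\dots,n_J)$ write $\mathbf n'=(n_1,\dots,n_{J-1})$ and
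$$
c_{\mathbf n}(x)=\prod_{j=1}^J\xi_{j,n_j}(x),\qquad V[\mathbf n]=V[o,z_{1,n_1},\dots,z_{J,n_J}],\qquad b_{\mathbf n}=\|V[\mathbf n]-V[\mathbf n']\|^G_E.
$$
Put $e_{\mathbf n}=e_{n_1}\otimes\dots\otimes e_{n_J}\otimes e_0\otimes e_0\otimes\cdots$, and let $R_J(x)$ be the unitary operator that applies $R(\xi_j(x))$ to the $j$-th factor of $\R$ for each $j\leq J$. Define
\begin{equation}\label{glue}
V^J_x=R_J(x)\sum_{\mathbf n}c_{\mathbf n}(x)\,V[\mathbf n]\otimes e_{\mathbf n},\qquad\Delta^J_x=V^J_x-V^{J-1}_x.
\end{equation}
The operator $V^0_x=V[o]\otimes e_0\otimes e_0\otimes\cdots$ does not depend on $x$.

\begin{lemma}\label{gl}
{\rm A)} For all $x$ and $J\geq1$,
$$
\|\Delta^J_x\|^G_E\leq\sigma_J(x)\doteq\Big[\sum_{\mathbf n}c_{\mathbf n}(x)^2b_{\mathbf n}^2\Big]^{1/2}\leq\mu_{J-1}(x)+\mu_J(x).
$$
If $\sum_j\mu_j(x)<+\infty$, then $V^J_x$ converges in the norm $\|\cdot\|^G_E$ to a Stinespring isometry $V_x$ of $\Phi_x$ with environment $\E\otimes\R$.\smallskip

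\noindent{\rm B)} If the points $z_{j,n}$ do not depend on $x$, then
$$
\|\Delta^J_x-\Delta^J_y\|^G_E\leq3\sigma_J(x)\sum_{j=1}^J\|\xi_j(x)-\xi_j(y)\|+\Big[\sum_{\mathbf n}(c_{\mathbf n}(x)-c_{\mathbf n}(y))^2b_{\mathbf n}^2\Big]^{1/2}.
$$
\end{lemma}

\emph{Proof.} Since $R(\xi_J(x))\xi_J(x)=e_0$, replacing $V[\mathbf n]$ by $V[\mathbf n']$ in the formula for $V^J_x$ gives $V^{J-1}_x$. Hence
\begin{equation}\label{incr}
\Delta^J_x=R_J(x)\sum_{\mathbf n}c_{\mathbf n}(x)\,(V[\mathbf n]-V[\mathbf n'])\otimes e_{\mathbf n}.
\end{equation}
For any operators $Y_{\mathbf n}$ we have $\left[\|\sum Y_{\mathbf n}\otimes e_{\mathbf n}\|^G_E\right]^2\leq\sum\left[\|Y_{\mathbf n}\|^G_E\right]^2$. This gives the first inequality in A. It also gives B, if we change first $R_J(x)$ and then $c_{\mathbf n}(x)$ in (\ref{incr}). The second inequality in A follows from the triangle inequalities for $\beta$ and for the $\ell^2$-norm.

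If $\sum_j\mu_j(x)<+\infty$, then the isometries $V^J_x$ form a Cauchy sequence in the norm $\|\cdot\|^G_E$. So they converge on the dense set $\D(\sqrt G)$, and hence strongly and in this norm, to an isometry $V_x$. The operator $V^J_x$ is a Stinespring isometry of the channel $\sum_n\xi_{J,n}(x)^2\Phi_{z_{J,n}}$. By (\ref{EKSW}) this channel is within $2\mu_J(x)$ of $\Phi_x$ in the norm $\|\cdot\|^G_{\cb,E}$, and it converges to the channel represented by $V_x$. So $V_x$ represents $\Phi_x$. $\square$

\subsection{Existence of a continuous selection}

\begin{theorem}\label{cont}
{\rm A)} For any $G$ and $E>0$ there is a selection that is continuous from the norm $\|\cdot\|^G_{\cb,E}$ to the norm $\|\cdot\|^G_E$.\smallskip

\noindent{\rm B)} Let $G=0$ and $\dim\H_A=\infty$. For every selection and every $\varepsilon>0$,
$$
\sup\left\{\|V_\Phi-V_\Psi\|\;\left|\;\|\Phi-\Psi\|_{\cb}\leq\varepsilon\right.\right\}\geq\sqrt2.
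$$
\end{theorem}

Note that $\sqrt2$ is the distance between two isometries with orthogonal ranges.\smallskip

\emph{Proof.} A) Let $X$ be the set of all channels with the metric $\beta$. By (\ref{EKSW}) this metric induces the topology of the norm $\|\cdot\|^G_{\cb,E}$. The space $X$ need not be separable, so we use Stone's theorem \cite[Theorem 4.4.1]{Eng}. It says that the cover of $X$ by the open balls of radius $2^{-j}$ has a locally finite open refinement which is a disjoint union of countably many discrete families $\U_{j,1},\U_{j,2},\dots$. Here discrete means that each point has a neighbourhood meeting at most one member of the family.

Take a continuous partition of unity $\{p_U\}$ indexed by this refinement, with $p_U=0$ outside $U$, and put $\xi_{j,n}=[\sum_{U\in\U_{j,n}}p_U]^{1/2}$. For each $U$ fix a ball of radius $2^{-j}$ containing it. For $x\in U\in\U_{j,n}$ let $z_{j,n}$ be the centre of this ball. If $x$ lies in no member of $\U_{j,n}$, then $\xi_{j,n}(x)=0$ and the choice of $z_{j,n}$ does not matter.

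In a small neighbourhood of any point, the sum in (\ref{glue}) is finite, its coefficients are continuous, and the operators $V[\mathbf n]$ can be taken constant. So $x\mapsto V^J_x$ is continuous. Since $\mu_j\leq2^{-j}$ for $j\geq1$, the convergence in Lemma \ref{gl}A is uniform, and the limit is continuous.

B) Apply Lemma \ref{trans} with $\lambda=0$ and $t=1$ to the family from Proposition \ref{code}. Take $\gamma$ close to $1/2$, then $\eta$ small enough, and let $m\to\infty$. $\square$\smallskip

A selection assigns to each channel $\Phi$ the complementary channel $\widehat\Phi(\rho)=\Tr_BV_\Phi\rho V_\Phi^*$. Every way of choosing complementary channels with a common output space arises in this manner.

\begin{corollary}
Let $G=0$ and $\dim\H_A=\infty$. There is a selection for which the map $\Phi\mapsto\widehat\Phi$ is continuous in the $cb$-norm. For every selection and every $\varepsilon>0$ there are channels such that $\|\Phi-\Psi\|_{\cb}\leq\varepsilon$ and $\|\widehat\Phi-\widehat\Psi\|_{\cb}\geq1/5$.
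\end{corollary}

\emph{Proof.} The first assertion follows from Theorem \ref{cont}A.

For the second, let $\Theta_x:\T(\H_1)\to\T(\H_2)$ be the channels from Proposition \ref{code}. Write $\H_A=\H_1\oplus\H_2\oplus\H_3$, regard $\H_2$ also as a subspace of $\H_B$, and put
$$
\Phi_x(\rho)=\Theta_x(\rho_{11})+\rho_{22}+[\Tr\rho_{33}]\,\sigma,
$$
where $\rho_{ii}$ are the diagonal blocks of $\rho$ and $\sigma$ is a fixed state. Then $\|\Phi_x-\Phi_y\|_{\cb}\leq\|\Theta_x-\Theta_y\|_{\cb}$. The restriction $W_x$ of $V_{\Phi_x}$ to $\H_1$ is a Stinespring isometry of $\Theta_x$. The restriction to $\H_2$ has the form $\psi\mapsto\psi\otimes\zeta_x$ with a unit vector $\zeta_x$.

Let $\nu^2=\|\widehat\Phi_x-\widehat\Phi_y\|_{\cb}$. Apply Lemma \ref{align} to the complementary channels, for which $\H_B$ is the environment, and project on $\H_B$. This gives a contraction $Z$ on $\H_B$ with $\|V_{\Phi_x}-(Z\otimes I)V_{\Phi_y}\|\leq\nu$. With $c=\langle\zeta_y|\zeta_x\rangle$, for each unit vector $\psi\in\H_2$ we obtain
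$$
\|c\psi-Z\psi\|^2+1-|c|^2=\|\psi\otimes\zeta_x-Z\psi\otimes\zeta_y\|^2\leq\nu^2.
$$
Hence $\|W_x-cW_y\|\leq2\nu$ and $\|c\bar\zeta_x-\bar\zeta_y\|=\sqrt{1-|c|^2}\leq\nu$, where $\bar\zeta_x$ is the conjugate vector. So the selection $W'_x=W_x\otimes\bar\zeta_x$ on $\{\Theta_x\}$ satisfies $\|W'_x-W'_y\|\leq3\nu$.

By Proposition \ref{code} there is a pair with $\|\Phi_x-\Phi_y\|_{\cb}\leq2\pi/r$ and $3\nu\geq2\sqrt\gamma-\pi/r$. Take $\gamma$ close to $1/2$ and $r$ large, and note that $2/9>1/5$. $\square$

\subsection{Finite and finite-dimensional families}

A metric space has \emph{doubling dimension} at most $k$ if each closed ball can be covered by $2^k$ closed balls of half the radius. For an $M$-point space one can take $k=\log_2M$. For a subset of a $p$-dimensional real normed space one can take $k=3p$.

\begin{theorem}\label{fam}
There are universal constants $C,c>0$ such that the following holds for any $G$ and $E>0$.\smallskip

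\noindent{\rm A)} On any set of $M\geq2$ channels there is a selection such that
$$
\beta^G_E(\Phi,\Psi)\leq\|V_\Phi-V_\Psi\|^G_E\leq C\log M\cdot\beta^G_E(\Phi,\Psi).
$$

\noindent{\rm B)} Let $(X,\varrho)$ be a metric space of doubling dimension at most $k$, where $k\geq1$. Let $\{\Phi_x\}_{x\in X}$ be channels such that $\|\Phi_x-\Phi_y\|^G_{\cb,E}\leq\varrho(x,y)$. Then they have Stinespring isometries with a common environment such that
$$
\|V_x-V_y\|^G_E\leq C\sqrt{k\,\varrho(x,y)}.
$$

\noindent{\rm C)} If $\dim\H_A=\infty$, then the orders $\log M$ and $\sqrt k$ are optimal. Namely, for each sufficiently large $M$ there is a set of at most $M$ channels on which every selection has a pair $\Phi\neq\Psi$ with
$$
\|V_\Phi-V_\Psi\|^G_E\geq c\max\left\{\log M\cdot\beta^G_E(\Phi,\Psi),\ \sqrt{\log M\cdot\|\Phi-\Psi\|^G_{\cb,E}}\right\}.
$$
\end{theorem}

\emph{Proof.} In A and B we use Lemma \ref{gl} and the estimate $\|V_x-V_y\|^G_E\leq\sum_{J\geq1}\|\Delta^J_x-\Delta^J_y\|^G_E$.

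A) The left inequality follows from (\ref{EKSW}). Let $X$ be the given set and $r_j=2^{-j}$.

We first contract short distances, as is usual for metric embeddings. Define $\beta_j(x,y)$ as the minimum, over chains $x=x_0,x_1,\dots,x_l=y$ in $X$, of the sum of those distances $\beta(x_{i-1},x_i)$ that exceed $r_j/M$. This is a pseudometric, and it vanishes when $\beta(x,y)\leq r_j/M$. A minimizing chain can be taken with fewer than $M$ links, so
$$
\beta-r_j\leq\beta_j\leq\beta.
$$
For each $j$ let the points $z_{j,n}$ be all the points $z$ of $X$, and put
$$
\xi_{j,z}(x)^2=\frac{e^{-\beta_j(x,z)/r_j}}{\sum_{z'}e^{-\beta_j(x,z')/r_j}}.
$$

The sums $Z_j(x)=\sum_ze^{-\beta(x,z)/r_j}$ lie in $[1,M]$ and do not increase with $j$. So the numbers $k_0(x)=0$ and $k_j(x)=\log(Z_{j-1}(x)/Z_j(x))$ are nonnegative, and $\sum_jk_j(x)\leq\log M$. Since $\xi_{j,z}(x)^2\leq e^{1-\beta(x,z)/r_j}/Z_j(x)$, we have
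$$
\sum_z\xi_{j,z}(x)^2e^{\beta(x,z)/(2r_j)}\leq e^{1+k_j(x)}.
$$
If a nonnegative random variable $T$ satisfies $\mathbb Ee^T\leq e^a$, then $(\mathbb ET^2)^{1/2}\leq a+1$, because $u^2\leq e^u$ for $u=T-a\geq0$. Hence $\mu_j(x)\leq2r_j(2+k_j(x))$, and this also holds for $j=0$. Thus $\sum_j\mu_j(x)<+\infty$ and
$$
\sigma_J(x)\leq4r_J\kappa_J(x),\qquad\textrm{where}\quad\kappa_J(x)=3+k_{J-1}(x)+k_J(x)\leq3+\log M.
$$

Let $\delta=\beta(x,y)>0$. There are three ranges of $J$.

If $r_J\geq M\delta$, then $\xi_j(x)=\xi_j(y)$ for all $j\leq J$, so $\Delta^J_x=\Delta^J_y$.

If $\delta\leq r_J<M\delta$, then for $j\leq J$ the ratio $\xi_{j,z}(y)/\xi_{j,z}(x)$ lies between $e^{-\delta/r_j}$ and $e^{\delta/r_j}$. Hence
$$
\|\xi_j(x)-\xi_j(y)\|\leq2\delta/r_j,\qquad|c_{\mathbf n}(x)-c_{\mathbf n}(y)|\leq(e^{2\delta/r_J}-1)c_{\mathbf n}(x)\leq7(\delta/r_J)c_{\mathbf n}(x).
$$
Lemma \ref{gl}B gives $\|\Delta^J_x-\Delta^J_y\|^G_E\leq19(\delta/r_J)\sigma_J(x)\leq76\,\delta\kappa_J(x)$. This range contains at most $\log_2M+1$ values of $J$. So it contributes at most $76\,\delta(3\log_2M+3+2\log M)$.

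If $r_J<\delta$, then $\|\Delta^J_x-\Delta^J_y\|^G_E\leq\sigma_J(x)+\sigma_J(y)\leq8r_J(3+\log M)$. This range contributes at most $16\,\delta(3+\log M)$.

The total is $O(\delta\log M)$.\smallskip

B) Now let $r_j=4^{-j}$, and let $\{z_{j,n}\}_n$ be a maximal subset of $X$ whose pairwise distances exceed $r_j/4$. A ball of radius $r_j$ contains at most $2^{3k}$ of these points, so there are at most countably many of them. Every $x$ is within $r_j/4$ of one of them.

Fix $j$. With $q=2k$ we use the Mazur map:
$$
g_n(x)=\max\{0,\,1-\varrho(x,z_{j,n})/r_j\},\qquad\phi(x)=(g_n(x)^q)_n,\qquad\xi_j(x)=\phi(x)/\|\phi(x)\|.
$$
Since $\|\phi(x)\|\geq(3/4)^q$, H\"older's inequality gives
$$
\Big[\sum_ng_n(x)^{2q-2}\Big]^{1/2}\leq2^{3k/(2q)}\|\phi(x)\|^{1-1/q}\leq3\|\phi(x)\|.
$$
Write $\varrho=\varrho(x,y)$. From $|g_n(x)^q-g_n(y)^q|\leq q\,(g_n(x)^{q-1}+g_n(y)^{q-1})\varrho/r_j$ we obtain
$$
\|\xi_j(x)-\xi_j(y)\|\leq\frac{2\|\phi(x)-\phi(y)\|}{\max\{\|\phi(x)\|,\|\phi(y)\|\}}\leq\frac{24k\varrho}{r_j}.
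$$
Consequently,
$$
\Big[\sum_{\mathbf n}(c_{\mathbf n}(x)-c_{\mathbf n}(y))^2\Big]^{1/2}\leq\sum_{j=1}^J\|\xi_j(x)-\xi_j(y)\|\leq32k\varrho\,4^J.
$$

By (\ref{EKSW}), $\beta(x,z_{j,n})\leq2^{-j}$ whenever $\xi_{j,n}(x)\neq0$. So $\mu_j\leq2^{-j}$ for $j\geq1$, and $b_{\mathbf n}\leq3\cdot2^{-J}$ whenever $c_{\mathbf n}(x)\neq0$ or $c_{\mathbf n}(y)\neq0$. For $J=1$ the last bound follows from $\beta\leq\sqrt2$. Lemma \ref{gl} now gives
$$
\|V_x-V_y\|^G_E\leq\sum_{J\geq1}\min\left\{6\cdot2^{-J},\ 384\,k\varrho\,2^J\right\}\leq192\sqrt{k\varrho}.
$$

C) Use Proposition \ref{code} with $\eta=\gamma=1/10$ and $m=10r$, where $r=\lfloor\frac1{10}\log_2M\rfloor$. For $r\geq30$ we have $2\sqrt\gamma-\pi/r\geq1/2$. Choose $\lambda$ with $N(\lambda)\geq2^m$ and apply Lemma \ref{trans} with $t=w(\lambda)$. Every selection on the resulting set of at most $M$ channels has a pair with
$$
\|V_\Phi-V_\Psi\|^G_E\geq\sqrt t/2,\qquad\beta^G_E(\Phi,\Psi)\leq\sqrt{2t}\,\pi/r,\qquad\|\Phi-\Psi\|^G_{\cb,E}\leq4t\pi/r.
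$$
The parameter $t$ cancels in both required inequalities. With the metric $\|\Phi-\Psi\|^G_{\cb,E}$ this set has doubling dimension at most $\log_2M$, so the order $\sqrt k$ in B is also optimal. $\square$

\begin{remark}
The numerical constants above are not optimized. The selection attaining the bound in Theorem \ref{main}A may depend on $\delta$, and Theorem \ref{main}B removes this dependence at the cost of a logarithm. In the case of Corollary \ref{cor}B the logarithm is not needed. We do not know whether it can be omitted for every $G$ with compact resolvent.
\end{remark}

\end{document}
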